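\documentclass[12pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,hyperref,times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\numberwithin{lemma}{section}
\numberwithin{proposition}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title[Decay rates for the Liouville equation]{Decay rates and classification for the Liouville equation on complete surfaces with nonnegative Gauss curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the possible total curvatures and decay rates of solutions of $\Delta u+e^{2u}=0$ on complete noncompact surfaces with nonnegative Gauss curvature. If the surface is not flat and has asymptotic volume ratio $\beta$, then $m=\frac1{2\pi}\int e^{2u}$ is either infinite or lies in one of the intervals $(2k-2+2\beta,2k)$, $k\geq1$, and all these values occur. The first interval is attained on every such surface, and the solution is unique when $m\leq1+\beta$. For $\beta>0$ this classifies the solutions with $u\geq-(1+1/\beta)\ln r+o(\ln r)$, and the coefficient is optimal for uniqueness. The known rigidity of the Euclidean plane under $u\geq-2\ln r+o(\ln r)$ corresponds to the left endpoint of the first interval.
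\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Chen and Li \cite{CL}, a solution of $\Delta u+e^{2u}=0$ on $\R^2$ with $\int e^{2u}dx<\infty$ is, after a translation and a dilation,
\begin{align}\label{bubble}
u(x)=\ln\frac{2}{1+|x|^2}.
\end{align}
In particular $\int e^{2u}dx=4\pi$ and $u\sim-2\ln|x|$. We ask what becomes of these two numbers, and of the classification, for the equation
\begin{align}\label{EL}
\Delta_g u+e^{2u}=0
\end{align}
on a complete surface $(M,g)$ with Gauss curvature $K\geq0$. All surfaces are smooth, connected, noncompact and without boundary, and $r$ is the distance to a fixed point $o$.

The study of (\ref{EL}) in this setting was begun by Catino-Monticelli \cite{CM}. Cai-Lai \cite[Theorem 2]{CaL} showed that if $\int_Me^{2u}dg<\infty$ and
\begin{align}\label{old}
u\geq-2\ln r+o(\ln r),
\end{align}
then $M$ is the Euclidean plane. They also gave rotationally symmetric examples showing that $-2$ cannot be lowered. Ciraolo-Farina-Polvara \cite{CFP} and Ou \cite{O} dispensed with integrability under stronger lower bounds. Ciraolo-Farina-Gatti \cite{CFG} allowed a remainder that depends on the volume growth, and proved the optimality of their condition on every non-flat rotationally symmetric surface. Finally Cai \cite{C} proved that (\ref{old}) alone suffices. His theorem, like those of Catino-Monticelli-Roncoroni \cite{CMR}, holds for the $n$-Laplacian in all dimensions.

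These rigidity theorems concern the slowest possible decay. Here we treat the whole range of decay rates on surfaces. Let $V(t)$ be the area of $B_t=\{r<t\}$ and let $L(t)=V'(t)$ be the length of its boundary. By the Bishop-Gromov theorem, $L(t)/(2\pi t)$ decreases to the asymptotic volume ratio $\beta\in[0,1]$. Put
\[
\Lambda(t)=\int_1^t\frac{2\pi\,ds}{L(s)},\qquad\text{so that}\qquad \Lambda(t)\geq\ln t,\quad \lim_{t\to\infty}\frac{\ln t}{\Lambda(t)}=\beta .
\]
On a cylindrical end $\Lambda$ grows linearly. For a solution $u$ we call
\[
m=\frac1{2\pi}\int_Me^{2u}dg\in(0,\infty]
\]
its \textit{mass}. It is the total curvature of $u$, in the terminology of \cite{CaL}, divided by $2\pi$.

By the theorems of Cohn-Vossen \cite{CV} and Huber \cite{Hu}, there are two cases:
\begin{itemize}
\item $M$ is flat, and is the Euclidean plane, a cylinder or a M\"obius band;
\item $M$ is not flat, is conformal to $\C$, and has $\beta<1$.
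\end{itemize}
In the first case the solutions of finite mass are known, see \cite{CL} and \cite[Theorem 1]{CaL}. Our main theorem deals with the second.

\begin{theorem}\label{T1}
Let $(M,g)$ be a complete non-flat surface with $K\geq0$ and asymptotic volume ratio $\beta$, and let $u$ be any solution of (\ref{EL}), of mass $m$.
\begin{enumerate}
\item We have $\lim_{R\to\infty}\Lambda(R)^{-1}\inf_{B_R}u=-m$. If $m<\infty$, then $u(x)/\Lambda(r(x))\to-m$ as $x\to\infty$.
\item If $m<\infty$, then
\begin{align}\label{band}
2k-2+2\beta<m<2k\qquad\text{for some integer }k\geq1.
\end{align}
\end{enumerate}
Conversely, every pair $(\beta,m)$ with $\beta\in[0,1)$ that satisfies (\ref{band}) arises from a solution on some such surface.
\end{theorem}

Thus for $0<\beta<1$ a solution of finite mass satisfies $u\sim-\gamma\ln r$ with $\gamma=m/\beta$, and the set of possible rates $\gamma$ is exactly
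\[
\Big(2,\frac2\beta\Big)\cup\Big(2+\frac2\beta,\frac4\beta\Big)\cup\Big(2+\frac4\beta,\frac6\beta\Big)\cup\cdots .
\]
The restriction on the mass obtained in \cite{CaL,CMR,C} is $m\geq2\beta$, with equality only on the plane. To our knowledge the other gaps are new.

The second theorem carries the classification past the threshold (\ref{old}), on every surface.

\begin{theorem}\label{T2}
Let $(M,g)$ be as in Theorem \ref{T1}. For every $m\in(2\beta,2)$, equation (\ref{EL}) has a solution $u_m$ of mass $m$, and it is unique if $m\leq1+\beta$. Hence the solutions with
\[
u\geq-(1+\beta)\Lambda(r)+o(\Lambda(r))
\]
are precisely the functions $u_m$, $2\beta<m\leq1+\beta$.

Both ranges are optimal for each $\beta\in[0,1)$. If $M$ is rotationally symmetric, every finite mass lies in $(2\beta,2)$. For every $m\in(1+\beta,2)$ there is a surface with asymptotic volume ratio $\beta$ that carries two solutions of mass $m$.
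\end{theorem}

In particular, the coefficient in (\ref{old}) is optimal on \textit{each} non-flat surface with $\beta>0$. The gaps in Theorem \ref{T1} yield the following rigidity result.

\begin{theorem}\label{T3}
Let $u$ solve (\ref{EL}) on a complete surface with $K\geq0$. Assume one of the following:
\begin{enumerate}
\item $\inf_{B_R}u\geq-2\ln R+o(\Lambda(R))$ along some sequence $R\to\infty$;
\item $m<\infty$, and $u\geq-2\ln r+o(\ln r)$ along some sequence of points tending to infinity;
\item $\beta>0$ and $\int_Me^{2u}dg\in4\pi\mathbb{Z}$.
\end{enumerate}
Then $M$ is the Euclidean plane and $u$ is (\ref{bubble}) up to translation and dilation.
\end{theorem}

Case (1) contains the two-dimensional case of \cite[Theorem 1.2]{C}. It also contains \cite[Theorem 1.1]{CFG}, as we check after the proof.

Let us indicate the sources of the arguments. The metric $e^{2u}g$ has curvature at least $1$, and at infinity it behaves like a cone of angle $2\pi(m-\beta)$. For metrics of curvature $1$ with finitely many cone points, Mondello-Panov \cite{MP} found constraints on the angles by lifting the holonomy to $SU(2)$. The key step here, Proposition \ref{hol}, is a strict analogue of their constraint for a smooth distribution of curvature. It takes the place of the isoperimetric inequality used in \cite{CaL,C}. The examples for the converse are smoothed doubles of spherical triangles with one large angle, for which see Eremenko \cite{E}.

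The existence in Theorem \ref{T2} follows the variational method of McOwen \cite{Mc} and Troyanov \cite{Tr}. The condition $m\leq1+\beta$ says that the angle at infinity is at most $2\pi$. The uniqueness statement is therefore close to those of Luo-Tian \cite{LuT} and Bartolucci-Gui-Jevnikar-Moradifam \cite{BGJM} for conical singularities, and of Berndtsson \cite{Be} for twisted K\"ahler-Einstein metrics. We give a direct proof by a subharmonic function built from two solutions, in the spirit of the $P$-function of \cite{CFP} and of Donaldson's comparison of Hermitian metrics \cite{D}.

All proofs are given in the next section.

\section{Proof of the main theorems}

We first identify the mass with the decay rate, and then locate the mass by a holonomy estimate. Existence, uniqueness and rigidity follow.

The first lemma is a form of the capacity estimate in \cite{CMR,C}. It holds on flat surfaces too.

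\begin{lemma}\label{cap}
Every solution of (\ref{EL}) satisfies $\limsup_{R\to\infty}\Lambda(R)^{-1}\inf_{B_R}u\leq-m$.
\end{lemma}

\begin{proof}
Fix $1<s<R$ and put $v=u+1-\inf_{B_R}u$. Let $\zeta$ equal $1$ on $B_s$, $0$ outside $B_R$, and $(\Lambda(R)-\Lambda(r))/(\Lambda(R)-\Lambda(s))$ in between. Testing (\ref{EL}) with $\zeta^2/v$ gives
\[
\int_M\frac{\zeta^2e^{2u}}{v}\,dg\leq\int_M|\nabla\zeta|^2dg=\frac{2\pi}{\Lambda(R)-\Lambda(s)}.
\]
Therefore
\[
\frac1{2\pi}\int_{B_s}e^{2u}dg\leq\frac{\sup_{B_s}u+1-\inf_{B_R}u}{\Lambda(R)-\Lambda(s)}.
\]
Let $R\to\infty$ and then $s\to\infty$.
\end{proof}

Until the proof of Theorem \ref{T3}, $M$ is not flat. We write $(M,g)=(\C,e^{2f}|dz|^2)$ with $o=0$, so that $-\Delta f=Ke^{2f}$. Let $z=\rho e^{i\phi}$, let $D_\rho$ be the Euclidean disc of radius $\rho$ about $0$, and let $dx$ be Lebesgue measure. We use the following result of Hartman \cite[Theorem 7.1]{Ha} and Li-Tam \cite[Corollary 3.3]{LT}, in the form given in \cite{CaL}.

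\begin{lemma}[Hartman, Li-Tam]\label{HLT}
For a complete metric $g=e^{2f}|dz|^2$ on $\C$ with $K\geq0$,
\[
\lim_{z\to\infty}\frac{\ln r(z)}{\ln|z|}=1-\frac1{2\pi}\int_{\C}K\,dg=\beta.
\]
\end{lemma}

For a function $v$ on $\C$, let $\bar v(\rho)$ be its mean over $\partial D_\rho$, and put $v^\circ(z)=v(z)-\bar v(|z|)$. The next lemma uses classical potential theory and Jensen's inequality, as in \cite{Hu,BM}.

\begin{lemma}\label{pot}
Let $v\in C^\infty(\C)$. Suppose that $d\sigma=-\frac1{2\pi}\Delta v\,dx$ is nonnegative with finite total mass $a$, and that $\int_{D_\rho}e^{2v}dx$ grows at most polynomially. Then:
\begin{enumerate}
\item $v(z)=v(0)-\int\ln\frac{|z-y|}{|y|}\,d\sigma(y)$, and $v\geq-a\ln|z|-C$ for $|z|\geq1$;
\item $\bar v(\rho)/\ln\rho\to-a$, and $\liminf_{z\to\infty}v^\circ(z)\geq0$;
\item for each $q>0$, the mean of $|e^{qv^\circ}-1|$ over $\Gamma$ tends to $0$ as $\rho\to\infty$, uniformly for $\Gamma$ the circle $\partial D_\rho$ or a radial segment $[\rho,2\rho]e^{i\phi}$.
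\end{enumerate}
In particular, the mean of $e^{qv}$ over $\partial D_\rho$ is $\rho^{-qa+o(1)}$.
\end{lemma}

\begin{proof}
Let $G(z)$ be the integral in (1). For $|z|\geq1$ its integrand is at most $\ln|z|+\ln(1+1/|y|)$, so $G\leq a\ln|z|+C$. The function $v+G$ is harmonic, and $e^{2(v+G)}$ is subharmonic with polynomially growing integrals over $D_\rho$. By the mean value inequality $v+G\leq C\ln(2+|z|)$, so $v+G$ is constant. This proves (1).

The first part of (2) follows from $\rho\bar v'(\rho)=-\sigma(D_\rho)$. Averaging (1) over circles gives
\[
v^\circ(z)=\int\kappa(z,y)\,d\sigma(y),\qquad\kappa(z,y)=\ln\frac{\max(|z|,|y|)}{|z-y|}\geq-\ln2 .
\]
Write $\sigma=\sigma_1+\sigma_2$, where $\sigma_1$ is the restriction to a large disc and $\sigma_2$ has small mass $\delta$. The contribution of $\sigma_1$ tends to $0$ as $z\to\infty$, and that of $\sigma_2$ is at least $-\delta\ln2$. This proves (2).

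Since $e^\kappa\leq1+|z|/|z-y|$, the mean of $e^{\kappa(\cdot,y)/2}$ over $\Gamma$ is bounded by an absolute constant $C_0$. If $0<2q\delta\leq1$, apply Jensen's inequality first to the probability measure $\sigma_2/\delta$ and then to the concave function $s^{2q\delta}$. It shows that the mean of $\exp(q\int\kappa\,d\sigma_2)$ over $\Gamma$ is at most $C_0^{2q\delta}$. As $\delta$ is arbitrarily small, the mean of $e^{qv^\circ}$ is at most $1+o(1)$. Together with (2), this gives (3).
\end{proof}

By Lemma \ref{HLT}, $D_\rho\subset B_{\rho^2}$ for large $\rho$. Since $V(t)\leq\pi t^2$, Lemma \ref{pot} applies to $f$ with $a=1-\beta$. This lets us sharpen Lemma \ref{HLT} when $\beta=0$.

\begin{lemma}\label{gauge}
As $z\to\infty$, we have $\Lambda(r(z))/\ln|z|\to1$.
\end{lemma}

\begin{proof}
We compare $g$ with $e^{2\bar f}|dz|^2=dt^2+\psi(t)^2d\phi^2$, where
\[
t(\rho)=\int_0^\rho e^{\bar f(s)}ds,\qquad\psi(t(\rho))=\rho e^{\bar f(\rho)}.
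\]
The derivative $\psi'=1+\rho\bar f'=1-\frac1{2\pi}\int_{D_\rho}K\,dg$ is nonincreasing with values in $[0,1]$. So $\psi$ is concave and nondecreasing, $\psi(0)=0$, and $t(\rho)\to\infty$.

Lemma \ref{pot}(2) gives $r(z)\geq(1-o(1))t(|z|)$. For the reverse inequality, cut the segment $[0,z]$ into dyadic pieces. On each piece $e^{\bar f}$ varies by a factor at most $2$, so by Lemma \ref{pot}(3) the segment has $g$-length $(1+o(1))t(|z|)$. Thus $r(z)\sim t(|z|)$.

Put $\bar V(t)=2\pi\int_0^t\psi$. By Lemma \ref{pot}(3), the $g$-area of $D_\rho$ is asymptotic to $\bar V(t(\rho))$. Since $\bar V(\lambda t)\leq\lambda^2\bar V(t)$ for $\lambda\geq1$, we get $V(t)\sim\bar V(t)$. Now fix $\lambda>1$. Using $\bar V(t)\leq2\pi t\psi(t)$ and the monotonicity of $L(t)/t$ and $\psi$, we find
\begin{align*}
\lambda(\lambda-1)\,tL(t)&\geq V(\lambda t)-V(t)\geq(\lambda-1-o(1))\,2\pi t\psi(t),\\
\lambda^{-1}(1-\lambda^{-1})\,tL(t)&\leq V(t)-V(t/\lambda)\leq(1-\lambda^{-1}+o(1))\,2\pi t\psi(t).
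\end{align*}
Letting $\lambda\to1$ gives $L\sim2\pi\psi$, and hence $\Lambda(t)\sim\bar\Lambda(t):=\int_1^tds/\psi(s)$. The function $\bar\Lambda$ is increasing and concave, so $\bar\Lambda(r(z))\sim\bar\Lambda(t(|z|))=\ln|z|+\mathrm{const}$.
\end{proof}

We next obtain pointwise asymptotics for $u$, although no pointwise upper bound for $f$ is assumed.

\begin{lemma}\label{asym}
Let $u$ be a solution of mass $m<\infty$, and put $w=u+f$ and $\theta=m-\beta$. Then $\theta>0$, and $w\geq-(1+\theta)\ln|z|-C$ for $|z|\geq1$. With $\tau=\min(\theta,1)$,
\begin{align}\label{grad}
\nabla(u+m\ln|z|)=O(|z|^{-1-\tau}),\qquad u=-m\ln|z|+O(1)\qquad\text{as }z\to\infty.
\end{align}
\end{lemma}

\begin{proof}
We have $-\Delta w=e^{2w}+Ke^{2f}$ and $\int e^{2w}dx=2\pi m$. So Lemma \ref{pot} applies to $w$ with $a=1+\theta$. This gives the lower bound for $w$, and the integrability of $e^{2w}$ then forces $\theta>0$. It also gives
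\begin{align}\label{means}
\frac1{2\pi}\int_0^{2\pi}e^{qw(\rho e^{i\phi})}d\phi=\rho^{-q(1+\theta)+o(1)}\qquad(q>0).
\end{align}
Let $d\nu=\frac1{2\pi}e^{2w}dx$. Subtracting the representation formulas for $w$ and $f$ and differentiating, we get
\[
2z\,\partial_zu=-\int\frac{z}{z-y}\,d\nu(y)=-m-\int\frac{y}{z-y}\,d\nu(y).
\]
Where $|y-z|\geq|z|/2$, the last integrand is bounded by $C(|y|/|z|)^\tau$. Moreover $\int|y|^\tau d\nu<\infty$ by (\ref{means}), because $\tau<2\theta$. On the disc $|y-z|\leq|z|/2$, H\"older's inequality and (\ref{means}) with $q=6$ bound the integral by
\[
C|z|\cdot|z|^{1/3}\Big(\int_{|y-z|\leq|z|/2}e^{6w}\Big)^{1/3}\leq|z|^{-2\theta+o(1)}.
\]
This proves the gradient estimate. The estimate for $u$ follows by integration along rays.
\end{proof}

The gaps come from the following inequality, in which $E$ may change sign.

\begin{proposition}\label{hol}
Let $w\in C^\infty(\C)$ satisfy $-\Delta w=e^{2w}+E$, where $e^{2w}$ and $E$ are integrable and $E\not\equiv0$. Then
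\[
\operatorname{dist}\Big(\int_{\C}(e^{2w}+E)\,dx,\ 4\pi\mathbb{Z}\Big)<\int_{\C}|E|\,dx.
\]
\end{proposition}

\begin{proof}
Let $\qi,\qj,\qk$ be the usual quaternion units and $S^3$ the group of unit quaternions. With $z=x_1+ix_2$, define $A=A_1dx_1+A_2dx_2$ by
\[
A_1=\tfrac12(e^w\qi-\partial_2w\,\qk),\qquad A_2=\tfrac12(e^w\qj+\partial_1w\,\qk).
\]
A direct computation gives
\[
\partial_1A_2-\partial_2A_1+[A_1,A_2]=\tfrac12(\Delta w+e^{2w})\qk=-\tfrac12E\qk.
\]
In polar coordinates $A=X\,d\rho+Y\,d\phi$, where
\[
Y=\tfrac12\rho e^w(-\sin\phi\,\qi+\cos\phi\,\qj)+\tfrac12\rho w_\rho\qk,\qquad Y_\rho-X_\phi+[X,Y]=-\tfrac12\rho E\qk.
\]
Define $\Phi:[0,\infty)\times[0,2\pi]\to S^3$ by $\Phi(0,0)=1$, $\Phi_\rho=\Phi X$ along $\phi=0$, and $\Phi_\phi=\Phi Y$ everywhere. The holonomy $H(\rho)=\Phi(\rho,2\pi)\Phi(\rho,0)^{-1}$ is a curve in $S^3$ with $H(0)=1$. We make two claims:
\begin{enumerate}
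\item the length $\ell$ of $H$ satisfies $\ell<\frac12\int|E|\,dx$;
\item $\operatorname{Re}H(\rho_j)\to\cos\frac T2$ for some $\rho_j\to\infty$, where $T=\int(e^{2w}+E)\,dx$.
\end{enumerate}

Proof of claim (1): Put $Z=(\Phi_\rho-\Phi X)\Phi^{-1}$ and $N=\Phi\qk\Phi^{-1}$. Then $Z(\rho,0)=0$ and
\[
Z_\phi=\Phi\,(Y_\rho-X_\phi+[X,Y])\,\Phi^{-1}=-\tfrac12\rho EN.
\]
Since $X(\rho,0)=X(\rho,2\pi)$, we obtain
\[
H'H^{-1}=Z(\rho,2\pi)=-\frac12\int_0^{2\pi}EN\rho\,d\phi.
\]
As $|N|=1$, this gives $|H'|\leq\frac12\int_0^{2\pi}|E|\rho\,d\phi$. For $\rho>0$ we have $|N_\phi|=|[Y,\qk]|=\rho e^w>0$, so $N$ is not constant on any arc. The inequality is therefore strict whenever $E\not\equiv0$ on $\partial D_\rho$. Such radii form a nonempty open set, and the claim follows by integration in $\rho$.

Proof of claim (2): Fix $\rho$, and put
\[
U(\phi)=\Phi(\rho,0)^{-1}\Phi(\rho,\phi),\qquad U_0(\phi)=\exp\Big(\frac{\qk}2\int_0^\phi\rho w_\rho\,d\phi'\Big).
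\]
Then $U(2\pi)$ is conjugate to $H(\rho)$, and $|(UU_0^{-1})_\phi|=\frac12\rho e^w$. By the divergence theorem,
\[
\Big|\operatorname{Re}H(\rho)-\cos\Big(\frac12\int_{D_\rho}\Delta w\,dx\Big)\Big|\leq\frac12\,l(\rho),\qquad l(\rho):=\int_0^{2\pi}\rho e^wd\phi.
\]
By Cauchy-Schwarz, $\int_0^\infty l(\rho)^2\frac{d\rho}{2\pi\rho}\leq\int e^{2w}dx<\infty$. So $l(\rho_j)\to0$ for some $\rho_j\to\infty$, and the claim follows.

The distance in $S^3$ from $1$ to $H(\rho)$ is $\arccos\operatorname{Re}H(\rho)$. The two claims thus give $\operatorname{dist}(\frac T2,2\pi\mathbb{Z})\leq\ell<\frac12\int|E|\,dx$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Part (1) follows from Lemma \ref{cap} if $m=\infty$, and from Lemmas \ref{gauge} and \ref{asym} if $m<\infty$. For part (2), apply Proposition \ref{hol} to $w=u+f$ and $E=Ke^{2f}$. Since $\int E\,dx=2\pi(1-\beta)$, there is an integer $k$ with
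\[
|m+1-\beta-2k|<1-\beta.
\]
This is (\ref{band}), and $k\geq1$ because $m>0$.

For the converse, let $(\beta,m)$ satisfy (\ref{band}) and put $\theta=m-\beta>0$. Then $|\theta-(2k-1)|<1-\beta$, so $|\sin\frac{\pi\theta}2|>|\cos\frac{\pi(1+\beta)}2|$. For small $\epsilon\geq0$ let $\vartheta=\frac{1+\beta}2+\epsilon<1$. There is a unique $h\in(0,\pi)$, depending continuously on $\epsilon$, with
\[
\cos\pi\vartheta=\cos h\,\sin\frac{\pi\theta}2 .
\]

\textit{Step 1: a spherical triangle.} Equip
\[
\Omega=\Big\{(s,\phi):\ |\phi|\leq\frac{\pi\theta}2,\ \ 0\leq s\leq\operatorname{arccot}(\cot h\cos\phi)\Big\}
\]
with the metric $ds^2+\sin^2s\,d\phi^2$, collapsing $\{s=0\}$ to a point, the apex. Here $\operatorname{arccot}$ takes values in $(0,\pi)$, and $\phi$ is not reduced modulo $2\pi$. The map $(\sin s\cos\phi,\sin s\sin\phi,\cos s)$ is a local isometry into the hemisphere with pole $n=(-\cos h,0,\sin h)$, and it sends the base of $\Omega$ into the boundary great circle. So $\Omega$ is a geodesic triangle with angle $\pi\theta$ at the apex.

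The side $\phi=\frac{\pi\theta}2$ has inward normal $n'=(\sin\frac{\pi\theta}2,-\cos\frac{\pi\theta}2,0)$. The angle it makes with the base has cosine $-n\cdot n'=\cos\pi\vartheta$. By symmetry both base angles equal $\pi\vartheta$. The double of $\Omega$ is thus a sphere of curvature $1$ with cone angles $2\pi\theta$, $2\pi\vartheta$, $2\pi\vartheta$. By Gauss-Bonnet its area is $2\pi(\theta+2\vartheta-1)=2\pi(m+2\epsilon)$.

\textit{Step 2: smoothing the two base vertices.} Near each of them the metric is
\[
\frac{dt^2}{Q(t)}+Q(t)\,d\varphi^2,\qquad Q(t)=2\vartheta t-t^2,\quad0<t<t_0,\quad\varphi\in\R/2\pi\mathbb{Z}.
\]
Here $t=\vartheta(1-\cos d)$, where $d$ is the distance to the vertex. We can take $t_0$ independent of small $\epsilon$, with the two neighborhoods disjoint. A metric of this form has area element $dt\,d\varphi$ and curvature $-Q''/2$.

Fix $\epsilon>0$ with $t_1:=3\epsilon/(1-\beta)<t_0$. Choose a smooth convex function $\chi$ on $[\epsilon,\infty)$ with
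\[
\chi(\epsilon)=2\vartheta\epsilon-\epsilon^2,\qquad\chi'(\epsilon)=\beta-1,\qquad\chi=0\ \text{ on }[t_1,\infty).
\]
This is possible because the prescribed tangent line at $\epsilon$ reaches zero before $t_1$. Replace $Q$ by $\tilde Q=Q-\chi$ on $[\epsilon,t_0)$. Then $\tilde Q$ is concave, positive on $(\epsilon,t_0)$, and satisfies $\tilde Q(\epsilon)=0$ and $\tilde Q'(\epsilon)=2$. So the new metric closes up smoothly at $t=\epsilon$, and its curvature is $\tilde K=1+\chi''/2\geq1$. At each vertex the area drops by $2\pi\epsilon$, and $\tilde K-1$ has integral $\pi(1-\beta)$.

\textit{Step 3: the surface and the solution.} A punctured neighborhood of the apex is conformally a punctured disc. Removing the apex therefore leaves a smooth metric $e^{2w}|dz|^2$ on $\C$ of area $2\pi m$. The measure $d\mu=\frac1{2\pi}(\tilde K-1)e^{2w}dx$ is nonnegative, smooth and compactly supported, with mass $1-\beta$. Put
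\[
f(z)=-\int\ln|z-y|\,d\mu(y)=-(1-\beta)\ln|z|+O(1)\quad\text{as }z\to\infty.
\]
Then $g=e^{2f}|dz|^2$ is complete and non-flat with $K\geq0$, and its asymptotic volume ratio is $\beta$ by Lemma \ref{HLT}. Finally $u=w-f$ satisfies $-\Delta u=e^{2w}=e^{2f}e^{2u}$. So $u$ solves (\ref{EL}) and has mass $m$.
\end{proof}

We turn to Theorem \ref{T2}. Regard $\C\cup\{\infty\}$ as the unit sphere $S^2$, with $dS=4(1+|z|^2)^{-2}dx$. Write $\cD(v)=\int|\nabla v|^2dS$, and let $\langle v\rangle$ be the mean of $v$. Moser's inequality \cite{Mo} gives
\[
\ln\int e^{2v}dS\leq\frac1{4\pi}\cD(v)+2\langle v\rangle+C\qquad\text{for }v\in H^1(S^2).
\]
By H\"older's inequality, if $0<W\in L^p(S^2)$, $1<p<\infty$ and $\frac1p+\frac1q=1$, then
\begin{align}\label{MT}
\ln\int We^{2v}dS\leq\frac q{4\pi}\cD(v)+2\langle v\rangle+C.
\end{align}

\begin{proposition}\label{exist}
Let $2\beta<m<2$ and $W=\frac14e^{2f}(1+|z|^2)^{2-m}$. The functional
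\[
J(v)=\frac12\cD(v)+2\pi m\langle v\rangle-\pi m\ln\int We^{2v}dS
\]
attains its minimum on $H^1(S^2)$. If $v$ is a minimizer, then $v-\frac m2\ln(1+|z|^2)$ is, up to an additive constant, a solution of (\ref{EL}) of mass $m$.
\end{proposition}

\begin{proof}
With $\theta=m-\beta$, the assumption reads $0<m<2\min(1,\theta)$. So we can choose $q>1$ with $q\theta>1$ and $qm<2$. The conjugate exponent satisfies $p(1-\theta)<1$. By Lemma \ref{pot}, the mean of $W^p$ over $\partial D_\rho$ is $\rho^{2p(1-\theta)+o(1)}$, and hence $W\in L^p(S^2)$. Now (\ref{MT}) gives
\[
J(v)\geq\Big(\frac12-\frac{qm}4\Big)\cD(v)-C.
\]
Since $J$ is unchanged by adding constants, there is a minimizing sequence bounded in $H^1$. The map $v\mapsto e^{2v}$ is compact from $H^1$ to $L^q$, so a minimizer $v$ exists. Normalized by $\int We^{2v}dS=2\pi m$, it satisfies $-\Delta_{S^2}v+\frac m2=We^{2v}$, and it is smooth on $\C$ by elliptic regularity. For $u=v-\frac m2\ln(1+|z|^2)$, this equation is $-\Delta u=e^{2f}e^{2u}$.
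\end{proof}

\begin{proposition}\label{uniq}
Two solutions $u_1,u_2$ of (\ref{EL}) with the same mass $m\leq1+\beta$ coincide.
\end{proposition}

\begin{proof}
Let $\eta=u_1-u_2$, and consider the metric $\hat g=e^{u_1+u_2}g$. By (\ref{EL}),
\[
\Delta_{\hat g}\eta=-2\sinh\eta,\qquad K_{\hat g}=\cosh\eta+Ke^{-u_1-u_2}.
\]
Taking all norms in $\hat g$, Bochner's formula and $|\nabla^2\eta|^2\geq\frac12(\Delta_{\hat g}\eta)^2$ give
\begin{align*}
\tfrac12\Delta_{\hat g}|\nabla\eta|^2&\geq2\sinh^2\eta-\cosh\eta\,|\nabla\eta|^2+Ke^{-u_1-u_2}|\nabla\eta|^2,\\
\Delta_{\hat g}\cosh\eta&=-2\sinh^2\eta+\cosh\eta\,|\nabla\eta|^2.
\end{align*}
Hence $P=|\nabla\eta|^2+2\cosh\eta$ satisfies
\begin{align}\label{P}
\Delta_{\hat g}P\geq2Ke^{-u_1-u_2}|\nabla\eta|^2\geq0.
\end{align}
Since $\theta=m-\beta\leq1$, Lemma \ref{asym} shows that $\eta$ is bounded and that its Euclidean gradient is $O(|z|^{-1-\theta})$. It also shows that $e^{-u_1-u_2-2f}=O(|z|^{2+2\theta})$. So $P$ is a bounded subharmonic function on $\C$, and is therefore constant.

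By (\ref{P}), $\eta$ is constant on a disc where $K>0$. On that disc $\sinh\eta=0$, so $P=2$. Thus $2\cosh\eta\leq P\equiv2$ everywhere, and $\eta\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Existence and uniqueness are Propositions \ref{exist} and \ref{uniq}. By Theorem \ref{T1}(1), the lower bound in the theorem is equivalent to $m\leq1+\beta$, and $m>2\beta$ by Theorem \ref{T1}(2). It remains to prove optimality.

Suppose first that $f$ is radial, and let $u$ be any solution of finite mass. Multiply $-\Delta u=e^{2f+2u}$ by $\rho u_\rho$ and integrate over $D_R$. This gives the Pohozaev identity
\[
R\int_{\partial D_R}\Big(u_\rho^2-\frac12|\nabla u|^2+\frac12e^{2w}\Big)ds=\int_{D_R}(1+\rho f_\rho)e^{2w}dx.
\]
By (\ref{grad}) and (\ref{means}), the left side tends to $\pi m^2$. The function $\rho f_\rho=-\frac1{2\pi}\int_{D_\rho}K\,dg$ is bounded, nonpositive and not identically zero. Hence $\pi m^2<2\pi m$, that is, $m<2$.

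Next let $1+\beta<m<2$ and $b=\frac{1-\beta}2$. For small $\epsilon>0$ put
\[
e^{2f_\epsilon}=(|z-1|^2+\epsilon^2)^{-b}(|z+1|^2+\epsilon^2)^{-b}.
\]
The metric $e^{2f_\epsilon}|dz|^2$ is complete, has positive curvature and asymptotic volume ratio $\beta$, and is invariant under $z\mapsto-z$. Let $W_\epsilon$ and $J_\epsilon$ be as in Proposition \ref{exist}. We show that the minimizers of $J_\epsilon$ are not even when $\epsilon$ is small. Then $u(z)$ and $u(-z)$ are two different solutions of mass $m$.

The function $v_\epsilon=m\min\{\ln\frac1\epsilon,\ln^+\frac1{|z-1|}\}$ has bounded mean and $\cD(v_\epsilon)=2\pi m^2\ln\frac1\epsilon$. Integrating over $|z-1|<\epsilon$ gives $\int W_\epsilon e^{2v_\epsilon}dS\geq c\,\epsilon^{2-2b-2m}$. Therefore
\[
\min J_\epsilon\leq\pi m(1+\beta-m)\ln\frac1\epsilon+C\longrightarrow-\infty\qquad\text{as }\epsilon\to0.
\]
On the other hand, an even $v\in H^1(S^2)$ has the form $\tilde v(z^2)$ with $\cD(v)=2\cD(\tilde v)$, and we may assume $\langle\tilde v\rangle=0$. The substitution $\xi=z^2$ gives
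\[
\int W_\epsilon e^{2v}dS\leq\int\tilde We^{2\tilde v}dS,\qquad\tilde W(\xi)=\frac{(1+|\xi|^2)^2}{8|\xi|\,|\xi-1|^{2b}(1+|\xi|)^m}.
\]
Since $2b\leq1$ and $2b+m>2$, we have $\tilde W\in L^p(S^2)$ for every $p<2$. The push-forward of $dS$ has density at most $C(|\xi|^{-1}+|\xi|)$, which lies in the same spaces. So $|\langle v\rangle|\leq C\cD(\tilde v)^{1/2}$ by the Sobolev-Poincar\'e inequality. Using (\ref{MT}) with $2<q<4/m$, we obtain
\[
J_\epsilon(v)\geq\Big(1-\frac{qm}4\Big)\cD(\tilde v)-C\cD(\tilde v)^{1/2}-C\geq-C',
\]
with constants independent of $\epsilon$. Thus no minimizer is even when $\epsilon$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
In case (1), Lemma \ref{cap} and $\ln R/\Lambda(R)\to\beta$ give $0<m\leq2\beta$. So in cases (1) and (3) we have $\beta>0$, the mass is finite, and (\ref{band}) fails. By Theorem \ref{T1}, $M$ is flat, and since $\beta>0$ it is the plane.

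Consider case (2). If $M$ were not flat, Theorem \ref{T1} would give $u/\ln r\to-m/\beta\in[-\infty,-2)$, against the assumption. On a flat cylinder, solutions of finite mass decay linearly by \cite[Theorem 1]{CaL}. This excludes the cylinder and, by passing to the double cover, the M\"obius band.

In all cases $M=\R^2$ and $m<\infty$, so the theorem of Chen and Li applies.
\end{proof}

The hypothesis of \cite[Theorem 1.1]{CFG} is, in our normalization, $u\geq-2\ln r-C\Theta(r)$. Here $\Theta(t)=(t^2F(t)/V(t))^s$ with $0<s<1$, and $F$ is positive and nondecreasing with $\int^\infty\frac{dt}{tF(t)}=\infty$. Since $tL\leq2V$, we have $\Lambda'\geq\pi t/V$. If $\Theta\geq c\Lambda$ held for all large $t$, then $\frac1{tF}\leq C\Lambda'\Lambda^{-1/s}$ would be integrable. So $\Theta=o(\Lambda)$ along a sequence. As $\inf_{B_R}u=\min_{\partial B_R}u$, that hypothesis implies condition (1) of Theorem \ref{T3}.

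We end with two remarks. First, the results above do not decide which masses $m>2$ occur on a given surface, and they do not classify the solutions of infinite mass. Second, Proposition \ref{hol} needs neither completeness nor a sign of the curvature, so gaps persist in greater generality.

\begin{proposition}
Let $g$ be a smooth non-flat conformal metric on $\C$ with $\int|K|\,dg<\infty$, and let $u$ be a solution of (\ref{EL}) of finite mass. Then for some integer $k$,
\[
4\pi k-2\int K^+dg<\int e^{2u}dg<4\pi k+2\int K^-dg.
\]
\end{proposition}

\begin{proof}
Write $g=e^{2f}|dz|^2$ and apply Proposition \ref{hol} to $w=u+f$ and $E=(K^+-K^-)e^{2f}$.
\end{proof}

\end{document}
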